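\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
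\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}

\title{Symplectic rigidity for plumbings with a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much a plumbing of cotangent bundles, seen as a Liouville manifold, remembers of the data used to build it. The cores may be any closed simply connected manifolds of dimension $n\geq 3$, and the graph may be any connected graph containing a cycle. We prove that a Liouville isomorphism between two such plumbings gives an isomorphism of their signed graphs inducing the same map on fundamental groups. Corresponding cores have quasi-isomorphic cochain algebras modulo $2$. When all cores are spin, their rational homotopy types are determined as well.

It follows that the signed graph is a complete invariant for non-simply connected plumbings of spheres. It also follows that Liouville automorphisms act on the fundamental group through a finite group of outer automorphisms, although diffeomorphisms may realize all of them.
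\end{abstract}

\maketitle

\section{Introduction}

This paper is about the isomorphism problem for plumbings of cotangent bundles.

Let $\Gamma$ be a finite connected graph, with a closed oriented $n$-manifold $M_v$ at each vertex and a sign $\sigma$ on each edge. Plumbing the cotangent bundles $T^*M_v$ along the edges gives a Weinstein manifold $X(\Gamma,M,\sigma)$. The $M_v$ are called its \emph{cores}. The problem is to decide whether $X(\Gamma,M,\sigma)$ determines the graph, the signs and the cores. The underlying smooth manifold does not, as the diffeomorphic families of Lee \cite{Lee} show.

When $\Gamma$ is a point, the homotopy type of the core is determined, by Abouzaid and Kragh \cite{Ab,Kr}. Abouzaid and Smith \cite{AS} studied exact Lagrangians in the plumbing of two cotangent bundles. Choa, Karabas and Lee \cite{CKL} distinguished the members of some diffeomorphic families containing plumbings of spheres along Dynkin trees. The wrapped Fukaya category of an arbitrary plumbing was computed by Karabas and Lee \cite{KL}, and its proper modules are studied in \cite{JKL}. This computation does not by itself solve the problem. It presents the category in terms of the cocores, and a symplectomorphism need not preserve these.

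We treat all graphs which contain a cycle, with loops and multiple edges allowed, and all simply connected cores. Our main result is the following.

\begin{theorem*}
Let $X=X(\Gamma,M,\sigma)$ and $X'=X(\Gamma',M',\sigma')$ be plumbings with simply connected cores of dimension $n\geq3$, where $\Gamma$ is not a tree. Let $k$ be a field. If its characteristic is not $2$, assume that all cores are spin. For every Liouville isomorphism $\varphi:X\to X'$ there is a graph isomorphism $\Phi:\Gamma\to\Gamma'$ such that:
\begin{itemize}
\item[(1)] $\Phi$ and $\varphi$ induce the same map on fundamental groups, up to conjugation;
\item[(2)] $\Phi$ preserves the signs, up to reversing the orientations of some cores;
\item[(3)] for each vertex $v$, the dg algebras $C^*(M_v;k)$ and $C^*(M'_{\Phi v};k)$ are quasi-isomorphic. If $k=\mathbb Q$, then $M_v$ and $M'_{\Phi v}$ are rationally homotopy equivalent.
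\end{itemize}
\end{theorem*}

For spheres the converse holds, so we obtain a complete classification (Corollary~\ref{cor:spheres}). For general cores we do not recover the diffeomorphism types. The cycle is essential to our method, which says nothing about trees.

The proof takes place on the universal cover, in the quotient of the wrapped Fukaya category by its proper objects. This is a generalized cluster category in the sense of Amiot and Guo \cite{Am,Guo}. For plumbings of spheres along trees, Bae, Jeong and Kim \cite{BJK} identified the quotient with the cluster category of a quiver. As in the acyclic cluster categories of \cite{KR}, the neighbours of a cocore can be read from its Auslander--Reiten triangle. So it is enough to show that two plumbing presentations have \emph{one} cocore in common in the quotient. This is the main step. We show that the total degree around a cycle, its \emph{weight}, does not depend on the presentation. We then fold the category along the line covering that cycle.

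Section~\ref{sec:plumb} introduces plumbings, their dg categories and weights. Section~\ref{sec:rigid} recalls what we need on cluster categories and develops the folding argument, and the main theorem is proved in subsection~\ref{sec:proof}. Section~\ref{sec:spheres} deals with spheres and gives examples. Section~\ref{sec:pi} describes the action of automorphisms on the fundamental group.

\section{Plumbings and dg categories}\label{sec:plumb}

We fix the geometric setting in subsection~\ref{sec:geo}. The algebraic model and its weights are defined in subsections~\ref{sec:cat} and~\ref{sec:words}, and the two are connected in subsection~\ref{sec:fuk}. Throughout, $n\geq 3$.

\subsection{Plumbings}\label{sec:geo}

Each edge of a graph $\Gamma$ gives two opposite \emph{arrows} $a:s(a)\to t(a)$ and $a^*:t(a)\to s(a)$. We write $\Gamma_0$ for the set of vertices.

Let $\Gamma$ be finite and connected. For $v\in\Gamma_0$ let $M_v$ be a closed, oriented, simply connected smooth $n$-manifold. For each arrow let $\sigma(a)=\pm1$, with $\sigma(a^*)=(-1)^n\sigma(a)$. The plumbing $X=X(\Gamma,M,\sigma)$ is obtained from the disc cotangent bundles of the $M_v$ by making, for each edge, one identification which exchanges base and fibre over small discs, and then completing. The two cores meet there with intersection sign $\sigma(a)$. See \cite[Section 3]{KL} for details.

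The manifold $X$ retracts onto the union of its cores. Hence $F:=\pi_1(X)=\pi_1(\Gamma)$ is a free group. Moreover $H^2(X;\Z)=\bigoplus_vH^2(M_v;\Z)$ is torsion free and $c_1(X)$ is $2$-torsion on each core, so $c_1(X)=0$.

A \emph{Liouville isomorphism} $\varphi:(X,\lambda)\to(X',\lambda')$ is a diffeomorphism with $\varphi^*\lambda'-\lambda=df$ for a compactly supported function $f$. Deformation equivalent Liouville domains have Liouville isomorphic completions.

\begin{definition}
An isomorphism $\Phi:\Gamma\to\Gamma'$ is an \emph{equivalence of signed graphs} if there is a map $\varepsilon:\Gamma_0\to\{\pm1\}$ with $\sigma'(\Phi a)=\varepsilon(s(a))\,\varepsilon(t(a))\,\sigma(a)$ for all arrows $a$.
\end{definition}

\subsection{Plumbing categories}\label{sec:cat}

Let $k$ be a field and $D=\Hom_k(-,k)$. We compose from right to left and use right dg modules. The symbol $\Hom$ without an index refers to the derived category.

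\begin{definition}
Let $T$ be a locally finite tree. A \emph{plumbing category} on $T$ is a dg category $\cG$ with set of objects $T_0$, freely generated as a graded category by the following \emph{letters}:
\begin{itemize}
\item the arrows $a$ of $T$, with $da=0$ and $|a|+|a^*|=2-n$;
\item for each $v$, finitely many \emph{core letters} $y:v\to v$, with $3-n\leq|y|\leq-1$;
\item for each $v$, a letter $h_v:v\to v$ of degree $1-n$, with
\[dh_v=\omega_v+\sum_{s(a)=v}c_a\,a^*a,\qquad c_a\in k^\times .\]
\end{itemize}
Here $dy$ and $\omega_v$ are linear combinations of non-empty words in the core letters. The \emph{core algebra} $A_v$ is generated by the core letters at $v$ and by $h_v$, with $dh_v=\omega_v$.
\end{definition}

Let $P_v=\cG(-,v)$. Replacing each $P_v$ by a shift $P_v[m_v]$ gives another plumbing category with the same perfect derived category $\per\cG$. The degree of $a$ changes by $m_{s(a)}-m_{t(a)}$. Since $T$ is a tree, any degrees satisfying $|a|+|a^*|=2-n$ can be reached in this way. We call this operation \emph{regrading}.

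Colour $T$ in black and white so that neighbours have different colours. We say that $\cG$ is \emph{normalized} if the arrows from black to white have degree $-1$, so that the others have degree $3-n$. In that case all letters have degree $\leq0$, and two consecutive letters have total degree $\leq-1$. So only finitely many words of a given degree start or end at a given vertex.

Let $K_v\subset P_v$ be spanned by the non-empty words, and let $S_v=P_v/K_v$. Let $N_v\subset K_v$ be spanned by the words whose leftmost letter is not $h_v$. Sorting words by their leftmost letter gives
\begin{equation}\label{eq:N}
K_v/N_v\simeq P_v[n-1],\qquad N_v\simeq B_v\oplus\bigoplus_{t(a)=v}P_{s(a)}[-|a|],
\end{equation}
where $B_v$ is spanned by the words whose leftmost letter is a core letter. Filtering by the degree of that letter shows that $B_v$ is a twisted complex with terms $P_v[j]$, $1\leq j\leq n-3$. The components of the map $B_v\to P_v$ are the core letters.

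In particular $S_v$ is perfect. Let $\cS\subset\per\cG$ consist of the modules whose total cohomology, summed over all vertices, is finite dimensional. If $\cG$ is normalized, the $S_v$ are the simple $H^0\cG$-modules, so they generate $\cS$ as a triangulated category.

\begin{definition}
A plumbing category is \emph{Calabi--Yau} if there are isomorphisms $\Hom(Y,S[n])\simeq D\Hom(S,Y)$, natural in $S\in\cS$ and $Y\in\per\cG$.
\end{definition}

\subsection{Words and weights}\label{sec:words}

For $u,v\in T_0$, let $[u,v]$ be the word formed by the arrows of the geodesic from $u$ to $v$. The \emph{defect} of a word $p:u\to v$ is $\df(p)=|[u,v]|-|p|$.

\begin{lemma}\label{lem:defect}
Let $p:u\to v$ be a word.
\begin{itemize}
\item[(1)] We have $\df(p)\geq0$, with equality only for $p=[u,v]$.
\item[(2)] Some segment of $[u,v]$ of length at least $\dist(u,v)/(2\df(p)+1)$ occurs in $p$ as a block of consecutive letters.
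\item[(3)] The class of $[u,v]$ in $H^*\cG(u,v)$ is non-zero.
\end{itemize}
\end{lemma}

\begin{proof}
The word $p$ crosses each edge of the geodesic once more forwards than backwards. It crosses every other edge equally often in both directions. Mark the first crossing of each edge of the geodesic. The marked letters spell $[u,v]$. The unmarked ones can be grouped into core letters, letters $h_x$ and pairs $\{a,a^*\}$, and each group has degree $\leq-1$. This gives (1). It also shows that at most $2\df(p)$ letters are unmarked, which gives (2). Every word occurring in a boundary contains a core letter or a subword $a^*a$, so (3) holds.
\end{proof}

In particular, every non-empty word from a vertex to itself has negative degree.

Assume now that $T$ is the universal cover of a finite graph, with deck group $F$. We call $\cG$ \emph{equivariant} if $F$ acts on it by dg automorphisms which permute the letters and extend the action on $T$. An element $\gamma\neq1$ of $F$ acts by translation on a unique line in $T$, its \emph{axis}. We orient the axis in the direction of translation.

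\begin{definition}
The \emph{weight} of $\gamma\neq 1$ is $w(\gamma)=|[u,\gamma u]|$, where $u$ is any vertex on the axis.
\end{definition}

Degrees of cycles were used as derived invariants of finite dimensional algebras, under the same name, in \cite{AO,AG}. For fixed vertices $u$ and $v$ and $m\to+\infty$, all but a bounded number of the arrows of $[u,\gamma^mv]$ lie on the axis and point forwards. Hence
\begin{equation}\label{eq:weight}
|[u,\gamma^mv]|=m\,w(\gamma)+O(1).
\end{equation}

\subsection{The wrapped Fukaya category}\label{sec:fuk}

Let $X=X(\Gamma,M,\sigma)$, and assume that $k$ has characteristic $2$ or that all cores are spin. Fix a trivialization of the canonical bundle of $X$. Let $\cW(X)$ be the resulting $\Z$-graded wrapped Fukaya category over $k$, with zero background class. We use two known results.
\begin{itemize}
\item[(W1)] The category $\cW(X)$ is generated by the cocores \cite{CDGG,GPS}. It is homologically smooth and $n$-Calabi--Yau \cite{Ga}.
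\item[(W2)] The subcategory of cocores is quasi-equivalent to a semifree dg category $G$ with objects $\Gamma_0$. Its generators are the arrows of $\Gamma$, which are closed and satisfy $|a|+|a^*|=2-n$, the generators of a semifree model of $C_{-*}(\Omega(M_v\setminus\mathrm{pt});k)$ at each vertex, and elements $h_v$ with $dh_v=\omega_v+\sum_{s(a)=v}\pm a^*a$. Here $\omega_v$ represents the boundary sphere of $M_v\setminus\mathrm{pt}$. This is \cite[Theorem 1.1]{KL}, in its version for arbitrary grading structures (see \cite[Remark 1.2]{KL}).
\end{itemize}

Let $\widetilde\cW(X)$ be the following $A_\infty$-category. An object is an object $L$ of $\cW(X)$ together with a lift $\widetilde L$ to the universal cover. Morphisms are spanned by the chords which lift to chords between the chosen lifts. Holomorphic discs lift, so the operations are well defined. The group $F$ acts, and
\begin{equation}\label{eq:cover}
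\hom_{\cW(X)}(L,L')=\bigoplus_{g\in F}\hom_{\widetilde\cW(X)}(\widetilde L,g\widetilde L').
\end{equation}

\begin{proposition}\label{prop:fuk}
The category $\widetilde\cW(X)$ is $F$-equivariantly Morita equivalent to an equivariant Calabi--Yau plumbing category $\cG$ on the universal cover $T$ of $\Gamma$. Moreover:
\begin{itemize}
\item[(1)] $\REnd_\cG(S_v)\simeq C^*(M_v;k)$, where $M_v$ is the core below $v\in T_0$;
\item[(2)] after reversing the orientations of some cores, $\sigma(a)=\epsilon_n(-1)^{|a|}$ for all arrows $a$, where the sign $\epsilon_n$ depends only on $n$.
\end{itemize}
\end{proposition}

\begin{proof}
The reduced homology of $M_v\setminus\mathrm{pt}$ lies in degrees $2,\dots,n-2$. So in (W2) we may take a minimal Adams--Hilton model, with generators in degrees $3-n,\dots,-1$. Adding $h_v$ with $dh_v=\omega_v$ gives a model of $C_{-*}(\Omega M_v;k)$ \cite{AH,FHT}. Lifting the generators of $G$ to $T$ then defines an equivariant plumbing category $\cG$ with $\cG/F=G$.

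The equivalence in (W2) comes from a homotopy colimit over a cover of $X$ by sectors, one for each vertex and one for each edge. Since $n\geq3$, these sectors and the components of their overlaps are simply connected. Thus every lift of a sector gives a functor to $\widetilde\cW(X)$. The same homotopy colimit, taken over $T$, gives an equivariant functor from $\cG$ to the lifted cocores. Its sum over $F$, as in \eqref{eq:cover}, is the equivalence in (W2). So it is cohomologically fully faithful.

An object $L$ is split-generated by the cocores if and only if its identity is in the image, in cohomology, of the composition map $\hom(-,L)\otimes^{\mathbf L}_G\hom(L,-)\to\hom(L,L)$. If $L$ lifts, this map is $F$-graded. Taking the component of the neutral element shows that the lifted cocores split-generate $\widetilde\cW(X)$.

Next we check the Calabi--Yau property. Let $\pi:\per\cG\to\per G$ be the push-down functor. For $S\in\cS$ and $Y\in\per\cG$, (W1) and \cite[Lemma 4.1]{Ke} give the isomorphism in the natural sequence
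\[\Hom(Y,S[n])\hookrightarrow\Hom(\pi Y,\pi S[n])\simeq D\Hom(\pi S,\pi Y)\twoheadrightarrow D\Hom(S,Y).\]
By the five lemma, it suffices to show that the composite is bijective for $S=S_v$ and $Y=P_u[m]$. The middle spaces vanish unless $m=n$ and $u\in Fv$, and then they have dimension one. So it is enough to see that $\Hom(S_v,P_v[n])\neq0$.

Apply to $K_v\to P_v[n-1]$ the dg functor which sends $v$ to $k$, and all other objects and all letters to zero. No letter $v\to v$ has degree $2-n$, so $h_v$ gives a cycle in the image of $K_v$. This cycle maps to a generator of $k[n-1]$. Hence $\Hom(K_v,P_v[n-1])\neq0$. This space embeds in $\Hom(S_v,P_v[n])$, because $\Hom(P_v,P_v[n-1])=0$.

(1) Consider the functor $\cG\to A_v$ which kills the other objects. It takes the resolution $K_v\to P_v$ of $S_v$ to the analogous resolution of $k$ over $A_v$. By adjunction, $\REnd_\cG(S_v)\simeq\REnd_{A_v}(k)$. The latter is $C^*(M_v;k)$, since $A_v\simeq C_{-*}(\Omega M_v;k)$; see \cite{FHT}.

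(2) The cores are simply connected, so we can grade them. Together with the trivialization of the canonical bundle, a grading determines an orientation. Grade each cocore so that it meets its core in index $0$. Then $|a|$ and the intersection sign at $a$ depend only on the local model $(\mathbb C^n,\mathbb R^n,i\mathbb R^n)$ with the gradings of the two planes. Shifting one of these gradings by one changes $|a|$ by $\pm1$ and reverses the intersection sign. So the product of that sign with $(-1)^{|a|}$ depends only on $n$.
\end{proof}

\section{A rigidity theorem for plumbings}\label{sec:rigid}

Subsection~\ref{sec:cluster} shows how an object $P_v$ determines its neighbours in the cluster category. Subsection~\ref{sec:fold} gives a criterion for an object of this category to be a shift of some $P_v$. In subsection~\ref{sec:compare} we apply the criterion to a second presentation, and in subsection~\ref{sec:proof} we return to geometry.

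\subsection{Generalized cluster categories}\label{sec:cluster}

Let $\cG$ be a Calabi--Yau plumbing category on an infinite tree $T$. Its \emph{cluster category} is the Verdier quotient $\cC=\per\cG/\cS$. It is unchanged by regrading, and in this subsection we take $\cG$ normalized.

The category $\per\cG$ is Hom-finite and Krull--Schmidt, and the $P_v$ form a silting subcategory. The cohomology modules of a perfect module are finite dimensional. So the standard $t$-structure restricts to $\per\cG$, and its coaisle lies in $\cS$. The category $H^0\cG$ is locally bounded. Thus $\per\cG$, $\cS$ and the $P_v$ form an $n$-Calabi--Yau triple in the sense of Iyama and Yang. Their version of the results of \cite{Am,Guo} gives the following.

\begin{theorem}[{\cite[Sections 2 and 5]{IY}}]\label{thm:IY}
\leavevmode
\begin{itemize}
\item[(1)] Every object of $\per\cG$ is isomorphic to a finite twisted complex over $\cG$.
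\item[(2)] The category $\cC$ is Hom-finite, and $\Hom_\cC(Y,Z[n-1])\simeq D\Hom_\cC(Z,Y)$ naturally in $Y$ and $Z$.
\item[(3)] If $Y$ is an iterated extension of objects $P_v[j]$ with $j\leq n-2$, then the map $\Hom(P_u,Y)\to\Hom_\cC(P_u,Y)$ is bijective for all $u$.
\end{itemize}
\end{theorem}

Since $K_v\simeq P_v$ in $\cC$, formula \eqref{eq:N} gives a triangle
\begin{equation}\label{eq:AR}
P_v[n-2]\longrightarrow N_v\longrightarrow P_v\xrightarrow{\ \delta_v\ }P_v[n-1]
\end{equation}
in $\cC$. Note that Theorem~\ref{thm:IY}(3) applies to $N_v[m]$ for all $m\leq0$. The next lemma shows in particular that \eqref{eq:AR} is an Auslander--Reiten triangle.

\begin{lemma}\label{lem:AR}
Let $v\in T_0$.
\begin{itemize}
\item[(1)] We have $\End_\cC(P_v)=k$, and $\delta_v$ is a basis of $\Hom_\cC(P_v,P_v[n-1])$.
\item[(2)] A morphism $Y\to P_v$ in $\cC$ which is not a split epimorphism factors through $N_v\to P_v$.
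\item[(3)] If $a:u\to v$ is an arrow, then $\Hom_\cC(P_v[j],P_u[-|a|])=0$ for $1\leq j\leq n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Non-empty words $v\to v$ have negative degree. By Theorem~\ref{thm:IY}(3) we get $\End_\cC(P_v)=k$ and $\Hom_\cC(P_v,N_v)=0$. So \eqref{eq:AR} does not split, and (1) follows from Theorem~\ref{thm:IY}(2).

By the same duality, composition is a perfect pairing
\[\Hom_\cC(Y,P_v[n-1])\times\Hom_\cC(P_v,Y)\to k\,\delta_v.\]
If $\beta:Y\to P_v$ is not split, then $\beta\alpha=0$ for all $\alpha:P_v\to Y$. Hence $\delta_v\beta=0$, which proves (2).

The space in (3) is $H^{-|a|-j}\cG(v,u)$. It vanishes by Lemma~\ref{lem:defect}(1), because $-|a|-j>2-n-|a|=|a^*|$.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $P_u[i]\simeq P_v$ in $\cC$, then $u=v$ and $i=0$.
\end{lemma}

\begin{proof}
For any vertex $x$ and any $m\leq-|i|$, Theorem~\ref{thm:IY}(3) gives
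\[H^m\cG(x,v)\simeq H^{m+i}\cG(x,u),\qquad H^m\cG(v,x)\simeq H^{m-i}\cG(u,x).\]
Choose $x$ so far away that the four geodesic words involved have degree at most $-2|i|$. Comparing top degrees with Lemma~\ref{lem:defect}, we find
\[|[x,v]|=|[x,u]|-i,\qquad |[v,x]|=|[u,x]|+i.\]
The sum of these equalities reads $(2-n)\dist(x,v)=(2-n)\dist(x,u)$. As $\cG$ is normalized, geodesics of equal length starting at $x$ have equal degree. Hence $i=0$. By Theorem~\ref{thm:IY}(3), $u$ and $v$ are now isomorphic in $H^0\cG$. Non-empty words $u\to u$ have negative degree, so $u=v$.
\end{proof}

The statements of Lemmas~\ref{lem:AR} and~\ref{lem:distinct} are invariant under regrading. So they hold whether or not $\cG$ is normalized.

\subsection{Folding along a line}\label{sec:fold}

Let $\ell$ be an oriented line in $T$, with vertices $u_i$ and arrows $a_i:u_i\to u_{i+1}$ for $i\in\Z$. Let $\pr:T_0\to\Z$ send a vertex to the index of the nearest vertex of $\ell$. After regrading, and after rescaling the letters $a_i^*$ and $h_{u_i}$, we may assume that $|a_i|=0$ and
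\begin{equation}\label{eq:line}
dh_{u_i}=a_i^*a_i-a_{i-1}a_{i-1}^*+\theta_i .
\end{equation}
Here $\theta_i$ is closed. It is a combination of $\omega_{u_i}$ and of words $b^*b$, where the arrow $b$ leaves $\ell$ at $u_i$.

Let $z$ be a variable of degree $2-n$. Give $k[z]$ and $R=k[z,z^{-1}]$ the zero differential. Define a dg functor $\rho_0$ from $\cG$ to dg $k[z]$-modules by
\[u_i\mapsto k[z],\qquad a_i\mapsto1,\qquad a_i^*\mapsto z,\]
sending all other objects and letters to zero. It is compatible with the differential by \eqref{eq:line}. Inverting $z$ and extending to twisted complexes, we get an exact functor
\[\rho:\per\cG\to\per R.\]

We say that a twisted complex is \emph{supported} on a set of vertices if this set contains the vertices of its terms and both ends of every letter in its differential. We write $Y<Y'$ if, for some $j$, the complex $Y$ is supported on $\{\pr<j\}$ and $Y'$ is supported on $\{\pr>j\}$.

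\begin{lemma}\label{lem:fold}
Let $Y^-<Y<Y^+$, and let $f^-:Y^-\to Y$ and $f^+:Y\to Y^+$ be morphisms in $\per\cG$ with $\rho(f^+f^-)\neq0$. Then there are morphisms $P_u\to Y[i]\to P_v[m]$, for some $u,v,i,m$, whose composite is not killed by $\rho$.
\end{lemma}

\begin{proof}
Choose $j$ separating $Y$ from $Y^+$, and put $\zeta=a_{j-1}a_{j-1}^*-\theta_j$. Define a dg functor $\mathbf r$ from $\cG$ to $\cG$, with a zero object adjoined, as follows.
\begin{itemize}
\item It fixes the vertices in $\{\pr\leq j\}$ and the letters between them, except that $\mathbf r(h_{u_j})=0$.
\item For $i\geq j$ it sends $u_i$ to $u_j$, the arrow $a_i$ to the identity, and $a_i^*$ to $\zeta$.
\item It sends all remaining vertices and letters to zero.
\end{itemize}
The right hand side of \eqref{eq:line} goes to $\zeta-a_{j-1}a_{j-1}^*+\theta_j=0$ for $i=j$, and to $\zeta-\zeta=0$ for $i>j$. So $\mathbf r$ commutes with the differential. Since $\rho_0(\zeta)=z$, we have $\rho\,\mathbf r=\rho$.

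By the choice of $j$ we have $\mathbf r(Y)=Y$. The complex $\mathbf r(Y^+)$ is the image of $\rho_0(Y^+)$ under the dg functor $k[z]\to\cG$ which sends the unique object to $u_j$ and $z$ to $\zeta$. Every perfect dg $k[z]$-module is isomorphic to a finite sum of shifts of $k[z]$ and of cones of powers of $z$. These cones vanish when $z$ is inverted. Projection onto the free part therefore gives a morphism $\mathbf r(Y^+)\to Q^+$ which $\rho$ sends to an isomorphism, where $Q^+$ is a finite sum of shifts of $P_{u_j}$. Compose it with $\mathbf r(f^+)$. We obtain $\beta:Y\to Q^+$ such that $\rho(\beta)$ is $\rho(f^+)$ followed by an isomorphism.

Now choose $j$ separating $Y^-$ from $Y$, and fold in the other direction. That is, fix $\{\pr\geq j\}$ except for $h_{u_j}\mapsto0$. For $i<j$ send $u_i\mapsto u_j$, $a_i\mapsto1$ and $a_i^*\mapsto a_j^*a_j+\theta_j$. Send the rest to zero. The same argument gives $\alpha:Q^-\to Y$, with $Q^-$ a finite sum of shifts of $P_{u_j}$, such that $\rho(\alpha)$ is an isomorphism followed by $\rho(f^-)$.

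Thus $\rho(\beta\alpha)\neq0$. A suitable component of $\beta\alpha$, shifted, is the required composite.
\end{proof}

\begin{proposition}\label{prop:criterion}
In the situation of Lemma~\ref{lem:fold}, assume that $\End_\cC(Y)=k$. Then $Y$ is isomorphic in $\cC$ to a shift of some $P_v$.
\end{proposition}

\begin{proof}
Suppose not. Regrade so that $\cG$ is normalized; this does not affect the functor $\rho$ on $\per\cG$. Call a morphism $\xi:P_u\to P_v[m]$ of $\per\cG$ \emph{good} if $\rho(\xi)\neq0$ and the image of $\xi$ in $\cC$ factors through a shift of $Y$. Good morphisms exist by Lemma~\ref{lem:fold}. They all have $m\leq0$, since $\cG$ has no cohomology in positive degrees.

Let $\xi$ be good, and write $\xi=\beta\alpha$ in $\cC$ with $\beta:Y[i]\to P_v[m]$. If $\beta$ were a split epimorphism, it would be invertible, because $\End_\cC(Y)=k$. So by Lemma~\ref{lem:AR}(2), $\beta$ factors through $N_v[m]$. Hence $\xi$ is a composite
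\[P_u\xrightarrow{\ \eta\ }N_v[m]\longrightarrow P_v[m]\]
in $\cC$, where $\eta$ factors through $Y[i]$. By Theorem~\ref{thm:IY}(3), $\eta$ lifts to $\per\cG$ and this factorization of $\xi$ holds there.

Decompose $\eta$ according to \eqref{eq:N}. The functor $\rho$ kills $B_v\to P_v$, since it kills the core letters. As $\rho(\xi)\neq0$, there is an arrow $a$ ending at $v$ for which the component
\[\eta_a:P_u\to P_{s(a)}[m-|a|]\]
is good. We can repeat this step indefinitely. The colour of the target alternates, so any two consecutive steps increase $m$ by $1+(n-3)>0$. This contradicts $m\leq0$.
\end{proof}

\subsection{Comparing two presentations}\label{sec:compare}

Let $\cG$ and $\cG'$ be equivariant Calabi--Yau plumbing categories on trees $T$ and $T'$, with the same deck group $F\neq1$. Primes refer to $\cG'$. Assume that we are given a Morita equivalence between $\cG$ and $\cG'$ which commutes with the action of $F$ on isomorphism classes of objects. We use it to identify $\per\cG$ with $\per\cG'$.

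Since $T/F$ is finite, an object $Y$ lies in $\cS$ if and only if $\bigoplus_{g\in F,\,j\in\Z}\Hom(gZ,Y[j])$ is finite dimensional for every perfect $Z$. The same holds for $\cS'$. So $\cS=\cS'$, and both presentations have the same cluster category $\cC$.

Fix $\gamma\neq1$ in $F$, with axes $\ell\subset T$ and $\ell'\subset T'$. Let $\rho$ be the functor attached to $\ell$. Degrees are taken in the equivariant gradings.

\begin{lemma}\label{lem:segment}
We have $w(\gamma)=w'(\gamma)$. For every $N$ there is a forward segment of $\ell'$ of length $N$ whose class in $\per\cG'$ is not killed by $\rho$.
\end{lemma}

\begin{proof}
Let $u\in\ell$. Represent $P_u$ by a finite twisted complex $Z$ over $\cG'$, whose terms are shifts of $P'_{x_1},\dots,P'_{x_q}$. Then $\gamma^mZ$ represents $P_{\gamma^mu}$. The word $[u,\gamma^mu]$ gives a closed morphism $f_m:Z\to\gamma^mZ$ of degree $m\,w(\gamma)$. By the definition of $\rho$, we have $\rho(f_m)\neq0$.

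The matrix entries of $f_m$ are combinations of words $p:x_i\to\gamma^mx_j$ in $\cG'$ of degree $m\,w(\gamma)+O(1)$. By \eqref{eq:weight}, these words satisfy
\[\df(p)=m\,(w'(\gamma)-w(\gamma))+O(1).\]
Defects are non-negative and $f_m\neq0$, so $w'(\gamma)\geq w(\gamma)$. By symmetry the weights are equal. Hence the defects of the words in $f_m$ are bounded independently of $m$. Fix $N$. By Lemma~\ref{lem:defect}(2), for large $m$ every word in $f_m$ contains a forward segment of $\ell'$ of length $N$ as a block.

Every non-zero homogeneous element of $R$ is invertible. So every dg $R$-module is homotopy equivalent to its cohomology, and the dg category $\mathcal V$ of finitely generated $R$-modules with zero differential is a dg enhancement of $\per R$. The category $\cG'$ is semifree, hence cofibrant. Therefore the restriction of $\rho$ to $\cG'$ is represented by a strict dg functor $\rho':\cG'\to\mathcal V$ \cite{To}. The extension of $\rho'$ to twisted complexes induces $\rho$, up to isomorphism.

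The morphism complexes of $\mathcal V$ have zero differential. So if $\rho$ killed all forward segments of $\ell'$ of length $N$, then $\rho'$ would send them to zero at chain level. It would then send every word in $f_m$ to zero for large $m$. This contradicts $\rho(f_m)\neq0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
There are an $F$-equivariant isomorphism $\Phi:T\to T'$ and an $F$-invariant function $r:T_0\to\Z$ such that
\[|\Phi a|=|a|+r(t(a))-r(s(a))\]
for all arrows $a$, and $\REnd_\cG(S_v)\simeq\REnd_{\cG'}(S'_{\Phi v})$ for all vertices $v$.
\end{proposition}

\begin{proof}
\textit{Step 1: the two presentations share an object in $\cC$.}

Let $x\in\ell'$, and represent $P'_x$ by a finite twisted complex $Y$ over $\cG$. Its support is finite, and $\gamma$ increases $\pr$ by a positive constant. So there is $c>0$ such that $\gamma^iY<\gamma^{i+c}Y$ for all $i$. A sufficiently long segment from Lemma~\ref{lem:segment} contains the segment from $\gamma^{i-c}x$ to $\gamma^{i+c}x$, for some $i$. Then $\rho$ does not kill this shorter segment either. Cutting it at $\gamma^ix$ gives, up to shifts, morphisms
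\[\gamma^{i-c}Y\longrightarrow\gamma^iY\longrightarrow\gamma^{i+c}Y\]
whose composite is not killed by $\rho$. We have $\End_\cC(\gamma^iY)=k$ by Lemma~\ref{lem:AR}(1) for $\cG'$. By Proposition~\ref{prop:criterion}, $P'_{\gamma^ix}$ is isomorphic in $\cC$ to a shift of some $P_v$.

\medskip
\textit{Step 2: passing to neighbours.}

Assume that $P_v\simeq P'_{v'}[r]$ in $\cC$. By Lemma~\ref{lem:AR}(1), $N_v$ is the cocone of any non-zero morphism $P_v\to P_v[n-1]$. Hence $N_v\simeq N'_{v'}[r]$. Let $a:u\to v$ be an arrow and put $Z=P_u[-|a|]$. By \eqref{eq:N}, $Z$ is a direct summand of
\[B'_{v'}[r]\oplus\bigoplus_{t(a')=v'}P'_{s(a')}[r-|a'|].\]
In $\cC$, the object $B'_{v'}[r]$ is an iterated extension of the $P_v[j]$ with $1\leq j\leq n-3$. So $\Hom_\cC(B'_{v'}[r],Z)=0$ by Lemma~\ref{lem:AR}(3). The object $Z$ and each of the remaining summands have endomorphism ring $k$. It follows that
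\begin{equation}\label{eq:neighbour}
P_u[-|a|]\simeq P'_{s(a')}[r-|a'|]\quad\text{for some arrow $a'$ ending at $v'$.}
\end{equation}

\medskip
\textit{Step 3: construction of $\Phi$.}

The tree $T$ is connected. By Steps 1 and 2, every vertex $v$ satisfies $P_v\simeq P'_{\Phi v}[r(v)]$ in $\cC$ for some vertex $\Phi v$ and some integer $r(v)$. Both are unique by Lemma~\ref{lem:distinct}. Uniqueness implies that $\Phi$ is equivariant and that $r$ is invariant. By \eqref{eq:neighbour}, $\Phi$ sends neighbours to neighbours, and the formula for $|\Phi a|$ holds. Exchanging $\cG$ and $\cG'$ gives the inverse of $\Phi$.

\medskip
\textit{Step 4: the simple modules.}

Regrading only shifts the modules $S_v$ and $S'_{v'}$. So for the last assertion we may assume that $\cG$ is normalized and that $r=0$. Then $\cG'$ is normalized too. Let $\mathcal B$ be the full subcategory on the objects $P_v$ and $P'_{v'}$ in the dg quotient enhancing $\cC$. Let $\tau_{\leq0}\mathcal B$ be obtained by truncating its morphism complexes. By Theorem~\ref{thm:IY}(3) and Step 3, the functors
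\[\cG\longrightarrow\tau_{\leq0}\mathcal B\longleftarrow\cG'\]
are quasi-equivalences, and they match $v$ with $\Phi v$. The induced equivalence of derived categories sends $S_v$ to a module whose only cohomology is $k$, in degree $0$ at $\Phi v$. Since $\cG'$ lives in degrees $\leq0$, this module is isomorphic to $S'_{\Phi v}$. So the two derived endomorphism algebras are quasi-isomorphic.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We can now prove the theorem announced in the introduction.

\begin{theorem}\label{thm:main}
Let $X=X(\Gamma,M,\sigma)$ and $X'=X(\Gamma',M',\sigma')$ be as in subsection~\ref{sec:geo}, where $\Gamma$ is not a tree. Assume that $k$ has characteristic $2$ or that all cores of $X$ and $X'$ are spin. For every Liouville isomorphism $\varphi:X\to X'$ there is an isomorphism $\Phi:\Gamma\to\Gamma'$ such that:
\begin{itemize}
\item[(1)] $\Phi$ and $\varphi$ induce the same map on fundamental groups, up to conjugation;
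\item[(2)] $\Phi$ is an equivalence of signed graphs;
\item[(3)] $C^*(M_v;k)\simeq C^*(M'_{\Phi v};k)$ as dg algebras, for all $v$. If $k=\mathbb Q$, then $M_v$ and $M'_{\Phi v}$ are rationally homotopy equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Trivialize the canonical bundle of $X$, and transport the trivialization to $X'$ by $\varphi$. Choose a lift of $\varphi$ to the universal covers. It identifies the two deck groups with one group $F\neq1$, and it induces an equivariant quasi-equivalence $\widetilde\cW(X)\simeq\widetilde\cW(X')$. By Proposition~\ref{prop:fuk} we are in the setting of subsection~\ref{sec:compare}.

Proposition~\ref{prop:rigid} gives an equivariant isomorphism $T\to T'$. It descends to an isomorphism $\Phi:\Gamma\to\Gamma'$, and equivariance is exactly (1). The function $r$ descends to $\Gamma_0$. Orient the cores as in Proposition~\ref{prop:fuk}(2). Then
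\[\sigma'(\Phi a)=\epsilon_n(-1)^{|\Phi a|}=(-1)^{r(s(a))}(-1)^{r(t(a))}\sigma(a),\]
which proves (2).

The first part of (3) follows from Propositions~\ref{prop:fuk}(1) and~\ref{prop:rigid}. In characteristic zero, commutative dg algebras which are quasi-isomorphic as associative dg algebras are also quasi-isomorphic as commutative ones \cite[Theorem A]{CPRW}. Apply this to Sullivan's algebras of rational forms on $M_v$ and $M'_{\Phi v}$. These manifolds are simply connected and of finite type, so the second part follows.
\end{proof}

\begin{remark}
Since we may take $k=\mathbb F_2$, assertions (1) and (2) need no spin hypothesis.
\end{remark}

\section{The case of spheres}\label{sec:spheres}

When all cores are standard spheres, Theorem~\ref{thm:main} has a converse. Write $X_n(\Gamma,\sigma)$ for the plumbing in this case.

\begin{corollary}\label{cor:spheres}
Let $n\geq3$, and let $\Gamma$ and $\Gamma'$ be finite connected graphs, where $\Gamma$ is not a tree. The following are equivalent:
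\begin{itemize}
\item[(1)] $X_n(\Gamma,\sigma)$ and $X_n(\Gamma',\sigma')$ are Liouville isomorphic;
\item[(2)] the signed graphs $(\Gamma,\sigma)$ and $(\Gamma',\sigma')$ are equivalent.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$. Conversely, the plumbing depends, up to deformation, only on the oriented cores and the signed graph \cite[Section 3]{KL}. Reparametrizing the sphere at $v$ by a reflection multiplies $\sigma(a)$ by $-1$ once for each end of $a$ at $v$. This gives $(2)\Rightarrow(1)$.
\end{proof}

The smooth classification is much coarser, as the next example shows.

\begin{example}\label{ex:leaves}
Let $\Gamma$ be a connected graph without loops, with $m$ vertices and first Betti number $b\geq1$. Let $\Gamma^+$ be obtained by attaching one new leaf to each vertex. Take $n=3$ and any signs, and let $W$ be the compact domain whose completion is $X_3(\Gamma^+,\sigma)$. We claim that there is a diffeomorphism
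\begin{equation}\label{eq:smooth}
W\cong\bigl(\natural^b\,S^1\times D^5\bigr)\ \#\ \bigl(\#^m\,S^3\times S^3\bigr).
\end{equation}

The sphere $S^3$ is parallelizable. So the union of the cores at a vertex of $\Gamma$ and at its new leaf has a neighbourhood diffeomorphic to $S^3\times S^3$ minus a ball. This union may meet the cores at adjacent vertices of $\Gamma$. We remove each such intersection point by tubing one of the two spheres into a parallel copy of the leaf sphere of the other. The result is $m$ disjoint pairs of embedded spheres with trivial normal bundles, the spheres of each pair meeting in one point. Their classes differ from those of the cores by a unitriangular change of basis. So they form a basis of the free $\Z F$-module $H_3(\widetilde W)$.

Replacing a neighbourhood of each pair by a ball gives $W=W_0\,\#\,(\#^m S^3\times S^3)$, where $W_0$ has fundamental group $F$ and contractible universal cover. The cores have codimension $3$, so $\pi_1(\partial W_0)=F$ as well. The complement of a regular neighbourhood of a graph carrying $\pi_1(W_0)$ is therefore an $h$-cobordism. It is trivial, because the Whitehead group of a free group vanishes. This proves \eqref{eq:smooth}.

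Thus the diffeomorphism type depends only on $m$ and $b$. On the other hand, $\Gamma$ is recovered from $\Gamma^+$ by deleting the leaves. By Corollary~\ref{cor:spheres}, non-isomorphic graphs with the same $m$ and $b$ give non-isomorphic Liouville structures on one smooth $6$-manifold. The square and the triangle with a pendant edge are such a pair, with $m=4$ and $b=1$.
\end{example}

\section{The action on the fundamental group}\label{sec:pi}

We end by applying Theorem~\ref{thm:main} with $X'=X$.

\begin{corollary}
Let $X=X(\Gamma,M,\sigma)$ be a plumbing with simply connected cores of dimension $n\geq3$. The image in $\Out(\pi_1X)$ of the group of Liouville automorphisms is finite. It is contained in the image of the group of self-equivalences of the signed graph $(\Gamma,\sigma)$.
\end{corollary}

\begin{proof}
If $\Gamma$ is a tree, then $\pi_1X$ is trivial. Otherwise use Theorem~\ref{thm:main}(1) and (2) with $k=\mathbb F_2$, and the fact that a finite graph has finitely many automorphisms.
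\end{proof}

\begin{remark}
No such bound holds for diffeomorphisms. Every outer automorphism of the free group of rank $b$ is induced by an orientation preserving diffeomorphism of $\natural^b\,S^1\times D^5$, made of handle slides, permutations and inversions. After an isotopy it fixes a ball, so it extends to the connected sum \eqref{eq:smooth}. For the plumbings of Example~\ref{ex:leaves} with $b\geq2$, diffeomorphisms therefore realize the whole infinite group $\Out(\pi_1X)$, while Liouville automorphisms realize only a finite subgroup.
\end{remark}

\begin{thebibliography}{CPRW}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. 189 (2012).

\bibitem[AS]{AS} M. Abouzaid and I. Smith, \emph{Exact Lagrangians in plumbings}, Geom. Funct. Anal. 22 (2012).

\bibitem[AH]{AH} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956).

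\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[AG]{AG} C. Amiot and Y. Grimeland, \emph{Derived invariants for surface algebras}, J. Pure Appl. Algebra 220 (2016).

\bibitem[AO]{AO} C. Amiot and S. Oppermann, \emph{Algebras of acyclic cluster type: tree type and type $\widetilde A$}, Nagoya Math. J. 211 (2013).

\bibitem[BJK]{BJK} H. Bae, W. Jeong and J. Kim, \emph{Cluster categories from Fukaya categories}, arXiv:2209.09442.

\bibitem[CPRW]{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. 233 (2024).

\bibitem[CDGG]{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

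\bibitem[CKL]{CKL} D. Choa, D. Karabas and S. Lee, \emph{Exotic families of symplectic manifolds with Milnor fibers of $ADE$-type}, arXiv:2111.08166.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Differential graded algebras in topology}, in Handbook of Algebraic Topology, North-Holland, 1995.

\bibitem[Ga]{Ga} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[Gu]{Guo} L. Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra 215 (2011).

\bibitem[IY]{IY} O. Iyama and D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[JKL]{JKL} W. Jeong, D. Karabas and S. Lee, \emph{Proper modules over Ginzburg dg algebras and compact Fukaya categories of plumbings}, arXiv:2605.08969.

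\bibitem[KL]{KL} D. Karabas and S. Lee, \emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

\bibitem[Ke]{Ke} B. Keller, \emph{Calabi--Yau triangulated categories}, in Trends in Representation Theory of Algebras and Related Topics, Eur. Math. Soc., 2008.

\bibitem[KR]{KR} B. Keller and I. Reiten, \emph{Acyclic Calabi--Yau categories}, Compos. Math. 144 (2008).

\bibitem[Kr]{Kr} T. Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M. Abouzaid, Geom. Topol. 17 (2013).

\bibitem[Le]{Lee} S. Lee, \emph{Lefschetz fibrations on cotangent bundles and some plumbings}, arXiv:2105.11200.

\bibitem[To]{To} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
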